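\documentclass[12pt]{iopart}

\begin{document}

\title{A first-order derivation of the inversion formulas for the broken-ray Radon transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the inversion formulas of Florescu, Markel and Schotland for the broken ray transform in a slab. If the source is moved and the detector is kept fixed, the data change by a directional derivative of the attenuation accumulated along the incident leg. This attenuation is zero on the illuminated face. One integration therefore recovers it, and its derivative in depth is the unknown coefficient. The formula for spatially-nonuniform scattering follows by adding and subtracting two first-order identities. The proof uses only the chain rule and the fundamental theorem of calculus, and the medium need not vanish on the faces of the slab.
\end{abstract}

\maketitle

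\section{Introduction}

Conventional tomography recovers a function from its integrals over straight lines. A photon that is scattered once travels instead along two segments joined at a vertex, and collimated measurements of such photons give the broken ray, or V-line, transform of the attenuation coefficient $\mu$~\cite{fsm09,fms10}. Florescu, Markel and Schotland~\cite{fms11} found explicit inversion formulas for this transform in a slab, for both uniform and nonuniform scattering. They took a Fourier transform along the slab and solved an integral equation at each frequency.

Several other derivations have since appeared. Those of references~\cite{ga14,wo19} also use Fourier analysis. The shortest ones known to us work in real space and are of two kinds. In the first, the data are differentiated along both legs. This eliminates the two ray integrals and leaves a transport equation for $\mu$. The method is due to Katsevich and Krylov~\cite{kk13} and was developed by Sherson~\cite{sherson15} and by Ambartsoumian, Mishra and Zamindar~\cite{amz25}, whose account of it we follow. In the second, due to Ambartsoumian and Latifi Jebelli~\cite{al19}, the data are integrated along the bisector of the two legs. An application of Fubini's theorem to each leg identifies the result with the integral of $\mu$ over a wedge, and a cone differentiation theorem then returns $\mu$.

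Both arguments need an additional step to give the slab formula of reference~\cite{fms11}, in which $\mu$ may be nonzero on the boundary. The transport equation for $\mu$ requires the boundary value of $\mu$, which must be extracted from the data separately. The wedge integral requires vertices outside the slab, to which the data must first be extended.

The simplification proposed here is to eliminate $\mu$ and solve for the integral along one leg. A single derivative of the data already gives a closed equation for this integral, and its boundary value is zero by definition. No second-order identity, boundary reconstruction or area integral is needed. The first-order identity itself is not new. Its Fourier transform is an intermediate equation in reference~\cite{fms11}, and a version of it opens the proof for scalar functions in reference~\cite{amz25}. In both places it is differentiated again to remove the ray integral. That integral also occurs in reference~\cite{al19}, as a derivative of the wedge integral. Our contribution is the observation that the identity can be integrated as it stands, which completes the proof.

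Section~\ref{sec:BRT} fixes the notation. The formula for uniform scattering is proved in section~\ref{subsec:abs}, and the formula for nonuniform scattering in section~\ref{subsec:scat}. Section~\ref{sec:ex} gives an example and removes the smoothness assumption, and section~\ref{sec:sum} summarizes the results.

\section{The broken ray transform}
\label{sec:BRT}

The medium occupies the slab $0\le z\le L$ in the $YZ$-plane. A ray enters at $(y,0)$, normally to the face. It turns through a fixed angle $0<\theta<\pi/2$ at the vertex $(y,z)$ and reaches a detector at $(y+\Delta,L)$ or $(y-\Delta,L)$. Throughout the paper, $z$ and $\Delta$ are related by
\begin{equation}
\label{zDelta}
z=L-\Delta\cot\theta \ , \qquad 0\le\Delta\le\Delta_{\rm max}=L\tan\theta \ .
\end{equation}
We use the constants of reference~\cite{fms11},
\begin{equation}
\label{const}
\lambda=\cot\frac{\theta}{2}=\frac{1}{\csc\theta-\cot\theta} \ , \qquad
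\kappa=\lambda\cot\theta=\frac{\cos\theta}{1-\cos\theta} \ .
\end{equation}

Let $\mu=\mu_a+\mu_s$ be the sum of the absorption and scattering coefficients. Until section~\ref{sec:ex}, we assume that $\mu$ and $\partial_y\mu$ are continuous in the closed slab. The integrals of $\mu$ along the incident leg and the two possible scattered legs are
\begin{eqnarray}
\label{Adef}
A(y,z)=\int_0^z\mu(y,s)\,ds \ , \\
\label{Bdef}
B_\pm(y,\Delta)=\csc\theta\int_0^\Delta\mu(y\pm\Delta\mp s,\,L-s\cot\theta)\,ds \ .
\end{eqnarray}
These functions are continuously differentiable. The integrand of (\ref{Bdef}) depends on $y$ and $\Delta$ only through the detector position $y\pm\Delta$. The fundamental theorem of calculus therefore gives
\begin{equation}
\label{ftc}
\partial_zA=\mu(y,z) \ , \qquad
(\partial_\Delta\mp\partial_y)B_\pm=\csc\theta\,\mu(y,z) \ .
\end{equation}
The data functions of the two rays are
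\begin{equation}
\label{data}
\psi_\pm(y,\Delta)=A(y,z)+B_\pm(y,\Delta)-\ln\frac{\mu_s(y,z)}{\bar\mu_s} \ ,
\end{equation}
where the constant $\bar\mu_s$ is the background scattering coefficient.

\section{Image reconstruction formulas}
\label{sec:rec}

\subsection{Spatially-uniform scattering}
\label{subsec:abs}

Let $\mu_s=\bar\mu_s$, and suppose that only $\psi=\psi_+=A+B_+$ is measured. No condition is placed on the support or growth of $\mu$. Move the source with the detector fixed, that is, form $H(y,z)=(\partial_\Delta-\partial_y)\psi(y,\Delta)$. By (\ref{zDelta}), (\ref{const}) and (\ref{ftc}),
\begin{equation}
\label{key}
H=-\cot\theta\,\partial_zA-\partial_yA+\csc\theta\,\mu
 =\lambda^{-1}\partial_zA-\partial_yA \ .
\end{equation}
Thus $\lambda H$ is the derivative of $A$ along the line $s\mapsto(y+\lambda(z-s),s)$. Since $A=0$ at $s=0$,
\begin{equation}
\label{inv}
A(y,z)=\lambda\int_0^zH\big(y+\lambda(z-s),s\big)\,ds \ , \qquad \mu=\partial_zA \ .
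\end{equation}
The transform is now inverted. The path of integration is the bisector of the broken ray, between the vertex and the illuminated face.

To write (\ref{inv}) in the form given in reference~\cite{fms11}, substitute $\ell=(L-s)\tan\theta$. The path becomes $(y+\kappa(\ell-\Delta),\ell)$ in the variables of $\psi$, and $\lambda\,ds=-\kappa\,d\ell$. On this path $H=d\psi/d\ell-(1+\kappa)\partial_y\psi$, so that
\begin{equation}
\label{Aexp}
\fl A=\kappa\big[\psi(y+\lambda z,\Delta_{\rm max})-\psi(y,\Delta)\big]
-\kappa(1+\kappa)\,\partial_y\int_\Delta^{\Delta_{\rm max}}\psi\big(y+\kappa(\ell-\Delta),\ell\big)\,d\ell \ .
\end{equation}
The last term is differentiable in $y$ because all the others are. Equation (\ref{key}) says that $\mu=\lambda(H+\partial_yA)$, and inserting (\ref{Aexp}) gives
\begin{eqnarray}
\fl \mu(y,z)=\lambda\Big\{\big[\partial_\Delta-(1+\kappa)\partial_y\big]\psi(y,\Delta)
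+\kappa\,\partial_y\psi(y+\lambda z,\Delta_{\rm max}) \nonumber\\
\label{formula1}
-\,\kappa(1+\kappa)\,\partial_y^2\int_\Delta^{\Delta_{\rm max}}\psi\big(y+\kappa(\ell-\Delta),\ell\big)\,d\ell\Big\} \ .
\end{eqnarray}
This is the filtered backprojection formula of reference~\cite{fms11}. We have proved it at every point of the slab.

We add three comments, none of which is needed for the proof.

First, the transport equation of the two-derivative method is the $z$-derivative of (\ref{key}), namely $(\partial_z-\lambda\partial_y)\mu=\lambda\partial_zH$. The boundary value which that method needs in a slab is (\ref{key}) at $z=0$, namely $\mu(y,0)=\lambda H(y,0)$. Solving for $A$ makes both steps unnecessary.

Second, let $\mu$ vanish for large $|y|$, and write $\tilde f(k)=\int f(y)e^{iky}dy$. Transforming $\mu=\lambda(H+\partial_yA)$, with $A$ given by (\ref{inv}), yields the Fourier-space formula of reference~\cite{fms11},
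\begin{equation}
\label{fourier1}
\tilde\mu(k,z)=\lambda\Big[\tilde H(k,z)-ik\lambda\int_0^ze^{-ik\lambda(z-s)}\tilde H(k,s)\,ds\Big] \ ,
\end{equation}
where $\tilde H=(\partial_\Delta+ik)\tilde\psi$.

Third, the scattered leg has zero length at $z=L$, so that $A(y,L)=\psi(y,0)$. By (\ref{Aexp}), this reads
\begin{equation}
\label{range}
\psi(y,0)=\cos\theta\,\psi(y+\lambda L,\Delta_{\rm max})
-\kappa\,\partial_y\int_0^{\Delta_{\rm max}}\psi(y+\kappa\ell,\ell)\,d\ell \ ,
\end{equation}
which is the real-space form of the consistency condition of reference~\cite{fms11}. The condition is also sufficient. Given any $\psi$ of class $C^3$, define $A$ and $\mu$ by (\ref{inv}), and let $\psi_\mu$ be the transform of $\mu$. Then $A$ satisfies (\ref{Adef}) and $\partial_zA-\lambda\partial_yA=\lambda H$. By (\ref{key}), $\psi$ and $\psi_\mu$ have the same $H$. Hence $\psi-\psi_\mu=a(y+\Delta)$ for some function $a$, and setting $\Delta=0$ gives $a(y)=\psi(y,0)-A(y,L)$. This vanishes exactly when (\ref{range}) holds. In particular, the reconstruction ignores any error in the data that depends only on the detector position.

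\subsection{Spatially-nonuniform scattering}
\label{subsec:scat}

Now let $\mu_s>0$ be arbitrary, and suppose that both rays are measured. As in reference~\cite{fms11}, we use the difference $\psi_d=\psi_+-\psi_-=B_+-B_-$, which contains neither $A$ nor the logarithm. Assume that $\mu$ vanishes for large $|y|$; a background is discussed below.

This time we solve for $S=B_++B_-$. Subtracting and adding the two identities for $B_\pm$ in (\ref{ftc}) gives
\begin{equation}
\label{sumdiff}
\partial_yS=\partial_\Delta\psi_d \ , \qquad
2\csc\theta\,\mu=\partial_\Delta S-\partial_y\psi_d \ .
\end{equation}
Since $S$ vanishes for large $|y|$, we can integrate the first equation from either end of the slab. The average of the two results is
\begin{equation}
\label{S}
S(y,\Delta)=\frac12\,\partial_\Delta\int_{-\infty}^{\infty}{\rm sgn}(y-w)\,\psi_d(w,\Delta)\,dw \ .
\end{equation}
The second equation of (\ref{sumdiff}) then becomes
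\begin{equation}
\label{formula2}
\mu(y,z)=\frac{\sin\theta}{4}\Big\{\partial_\Delta^2\int_{-\infty}^{\infty}{\rm sgn}(y-w)\,\psi_d(w,\Delta)\,dw
-2\,\partial_y\psi_d(y,\Delta)\Big\} \ ,
\end{equation}
which is the second inversion formula of reference~\cite{fms11}. Transforming (\ref{sumdiff}) gives its Fourier-space version for $k\ne0$,
\begin{equation}
\label{fourier2}
\tilde\mu(k,z)=\frac{\sin\theta}{2}\Big(-\frac{1}{ik}\,\partial_\Delta^2+ik\Big)\tilde\psi_d(k,\Delta) \ .
\end{equation}
Once $\mu$ is known, so are $A$ and $B_+$. Equation (\ref{data}) then gives $\mu_s=\bar\mu_s\exp(A+B_+-\psi_+)$, and $\mu_a=\mu-\mu_s$.

Some assumption on $\mu$ at infinity is unavoidable, because a medium that depends only on $z$ has $\psi_d=0$. Suppose we know only that $\psi_d$ vanishes for large $|y|$. By (\ref{sumdiff}), $S$ and $\mu$ are then independent of $y$ far to the left and far to the right. The right-hand side of (\ref{S}) equals $S$ minus the mean of its two limiting values. It follows that (\ref{formula2}) returns $\mu$ minus the mean of its two limiting profiles. For a localized inhomogeneity $\delta\mu$ in a known background, the formula thus returns $\delta\mu$.

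\section{Examples and nonsmooth media}
\label{sec:ex}

The formulas were tested numerically in reference~\cite{fms11}, so we give only a check in closed form. Take $\mu=e^{py}$ with $p\ne0$, which is unbounded and vanishes on neither face. Then
\[
\psi=z\,e^{py}+\frac{e^{p(y+\Delta)}-e^{py}}{p\sin\theta} \ , \qquad
H=(\lambda^{-1}-pz)\,e^{py} \ .
\]
The integrand of (\ref{inv}), including the factor $\lambda$, is the $s$-derivative of $s\,e^{p[y+\lambda(z-s)]}$. Hence $A=z\,e^{py}$ and $\partial_zA=e^{py}$, as required.

Discontinuous media, such as the square target of reference~\cite{fms11}, are covered by approximation. Parameterize both legs by depth. For every $\Delta$ and every $0<M\le\infty$, Fubini's theorem gives
\begin{equation}
\label{bound}
\int_{-M}^{M}\big(|A|+|B_\pm|\big)\,dy\le\sec\theta\int_0^L\!\!\int_{|y|\le M+\Delta_{\rm max}}|\mu(y,s)|\,dy\,ds \ .
\end{equation}
Let $\mu$ be integrable on bounded subsets of the slab, and choose smooth $\mu_n$ that converge to $\mu$ in $L^1$ on each such subset. By (\ref{bound}), the data converge locally in $L^1$ as functions of $y$, uniformly in $\Delta$. Each of the three functions differentiated in (\ref{formula1}) therefore converges locally in $L^1$, and its derivatives converge as distributions. So (\ref{formula1}) holds in the sense of distributions in the open slab for every such $\mu$.

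If $\mu$ is integrable over the whole slab, choose $\mu_n$ with bounded support, converging in $L^1$, and take $M=\infty$. The integral in (\ref{formula2}) then converges uniformly. So (\ref{formula2}) holds in the sense of distributions for every integrable $\mu$, including Gaussian targets. For fixed $k$, the functions $\tilde\psi$ and $\tilde\psi_d$ converge uniformly, while $\tilde\mu$ and, by (\ref{key}), $\tilde H$ converge in $L^1(0,L)$. Thus (\ref{fourier1}) and (\ref{fourier2}) also pass to the limit.

\section{Conclusion}
\label{sec:sum}

Both inversion formulas of reference~\cite{fms11} follow from the elementary identities (\ref{ftc}). The coefficient $\mu$ appears in these identities undifferentiated, so it can be eliminated algebraically. What remains is a directional derivative of a ray integral, expressed through the data, with a zero boundary value. For uniform scattering, the whole inversion consists of equations (\ref{key}) and (\ref{inv}).

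The formulas are unchanged, and so is their sensitivity to noise. For functions of compact support in the whole plane, the earlier real-space proofs are already short and the saving is modest. It is larger in the slab, where the boundary term of (\ref{formula1}) and the consistency condition (\ref{range}) come from the same integration that inverts the transform.

\end{document}
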